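\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}

\title[Homogeneous manifolds and smooth fibrations]
{Characterization of rational homogeneous manifolds by smooth fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
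\subjclass[2020]{Primary 14J45, Secondary 14M17, 14E30}
\keywords{Nef tangent bundle, Fano manifold, Rational homogeneous manifold, Quadric fibration, Springer fiber}

\begin{document}

\begin{abstract}
In this paper, we show that the tangent bundle of a Fano manifold is nef if all elementary contractions of the manifold and of its iterated dual bundles are smooth with rational homogeneous fibers.
Combined with the recently announced solution of the Campana--Peternell conjecture, this characterizes rational homogeneous manifolds without any positivity assumption on the tangent bundle.
It extends the theorem of Occhetta, Sol\'a Conde, Watanabe, and Wi\'sniewski from $G/B$ to every $G/P$.
As an application, a Fano manifold whose elementary contractions are smooth quadric fibrations is homogeneous.
We also classify the manifolds of Picard number two with two smooth quadric fibrations.
\end{abstract}

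\maketitle
\tableofcontents

\section{Introduction}

Mori \cite{Mori} showed that $\PP^n$ is the only projective manifold with ample tangent bundle.
Fulger--Murayama \cite{FM} and Iwai \cite{Iwai} reached the same conclusion for a tangent bundle which is big in the sense of Viehweg.
For nef tangent bundles, Campana and Peternell \cite{CP91} conjectured that the Fano examples are the rational homogeneous manifolds.
A proof of their conjecture has just appeared in the preprint \cite{Convex}, which needs only that $T_X$ be nef on every rational curve.

The aim of this paper is to obtain the positivity of $T_X$ as a conclusion, starting from the finitely many extremal contractions of $X$.
This problem also goes back to Campana and Peternell.
They asked whether the tangent bundle of a Fano manifold is nef once it is nef on the extremal rational curves \cite[Problem 6.4]{CP92}.
The model for a positive answer is the following theorem.

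\begin{thm}[\cite{OSWW}]\label{FT}
A Fano manifold whose elementary contractions are all smooth $\PP^1$-fibrations is a complete flag manifold $G/B$.
\end{thm}

Let us call a smooth morphism a \emph{flag fibration} if its fibers are rational homogeneous manifolds of Picard number one.
Every elementary contraction of a rational homogeneous manifold is a flag fibration, and one may hope for the converse.
However, Kanemitsu \cite{Kan} showed that the projectivized Ottaviani bundle is a counterexample.
It is a Fano sevenfold of Picard number two with two $\PP^2$-bundle structures, and its tangent bundle is not nef.
Positive results have been obtained under additional hypotheses.
Kanemitsu treated Picard number greater than $\dim X-6$, assuming that all iterated elementary contractions are flag fibrations.
Occhetta, Romano, and Sol\'a Conde \cite{ORS} treated two mutually uniform projective bundle structures.

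We show that the converse becomes true when dual fibrations are taken into account.
The \emph{dual} of a flag fibration $X\to B$ is the fibration $X'\to B$ obtained by replacing each parabolic subgroup by its opposite.
For instance, the dual of $\PP(E)$ is $\PP(E^*)$.
For an $n$-dimensional Fano manifold $X$, we consider the following condition.
\begin{enumerate}
\item[(D)] Starting from $X$, pass at most $n$ times to the dual along an elementary contraction. Every manifold obtained in this way, including $X$, is Fano, and its elementary contractions are flag fibrations.
\end{enumerate}

\begin{thm}\label{main}
If a Fano manifold $X$ satisfies {\rm (D)}, then $T_X$ is nef.
\end{thm}

A flag fibration is \emph{self-dual} if $X'\simeq X$ over $B$.
This is automatic unless the fiber is one of
\begin{equation}\label{list}
\mathrm{Gr}(k,N)\ (N\neq 2k),\qquad D_m/P_m\ (m\geq5 \text{ odd}),\qquad E_6/P_1,\qquad E_6/P_3 .
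\end{equation}
For self-dual fibrations, we need no auxiliary manifolds, and we do not even assume that $X$ is Fano.

\begin{thm}\label{selfdual}
Let $X$ be a smooth projective variety with self-dual flag fibrations $\pi_i\colon X\to B_i$ $(1\le i\le k)$.
If the curves contracted by the $\pi_i$ span $N_1(X)$, then $X$ is Fano and $T_X$ is nef.
\end{thm}

These two theorems are independent of \cite{Convex}.
By combining them with \cite[Corollary 37.2]{Convex}, we obtain the following characterization.

\begin{cor}\label{homog}
Let $X$ be a Fano manifold.
\begin{enumerate}
\item $X$ is rational homogeneous iff $X$ satisfies {\rm (D)}.
\item If every elementary contraction of $X$ is a flag fibration whose fiber is not in the list \eqref{list}, then $X$ is rational homogeneous.
\item In particular, if every elementary contraction of $X$ is a smooth quadric fibration, then $X$ is rational homogeneous.
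\end{enumerate}
\end{cor}

Theorem \ref{FT} is the case of one-dimensional quadrics.
Corollary \ref{homog} makes no assumption on the dimension, on the bases of the fibrations, or on splitting types.
Kanemitsu's example shows that the duals cannot be omitted in (1), and that some restriction on the fibers is necessary in (2).

We explain the idea of the proof.
The varieties $\PP(T_X)$ and $\PP(T_{X'})$ map onto a common variety, and they form a relative version of a stratified Mukai flop (cf.\ \cite{Nam}).
The nef cones of the iterated duals fit together as the chambers of a finite hyperplane arrangement.
This is inspired by the Weyl group constructed for $\PP^1$-fibrations in \cite{MOSW} and \cite{OSWW}.
The new ingredient is an inequality for families of Springer fibers (Lemma \ref{height}).
It implies that the nef threshold of the tangent bundle is concave across the walls, and this is impossible unless the threshold is infinite.

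\section{Definition and related results}

We work over $\mathbb{C}$.
For a vector bundle $E$, we write $\PP(E)$ for the bundle of rank one quotients.
We write $N^1(X)$ and $N_1(X)$ for the real vector spaces of numerical classes of divisors and curves, and we often omit pullbacks of divisor classes.
The class of $\OO_{\PP(T_X)}(1)$ is denoted by $\zeta_X$.
Dynkin diagrams are numbered as in Bourbaki.

Let $\pi\colon X\to B$ be a flag fibration between smooth projective varieties.
Rational homogeneous manifolds are rigid, so all fibers are isomorphic to one manifold $F$.
Hence $X=\EE\times^{\Aut(F)}F$ for a principal $\Aut(F)$-bundle $\EE$ on $B$.
The identity component $G$ of $\Aut(F)$ is a simple group of adjoint type, and $F$ is the variety of conjugates of a maximal parabolic subgroup $P\subset G$.
Let $F'$ be the variety of conjugates of an opposite parabolic subgroup $P^-$.
The group $\Aut(F)$ acts on $F'$ by conjugation.

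\begin{dfn}
The \emph{dual} of $\pi$ is the flag fibration
$$\pi'\colon X':=\EE\times^{\Aut(F)}F'\longrightarrow B .$$
\end{dfn}

We have $F'=F$, and hence $X'=X$, when the opposition involution of the Dynkin diagram of $G$ fixes the node of $P$.
This involution is nontrivial only in types $A_m$ ($m\ge2$), $D_m$ ($m$ odd), and $E_6$.
The nodes that it moves give the list \eqref{list}.

Put $A:=-K_{X/B}$ and $A':=-K_{X'/B}$.
Since $F$ and $F'$ are Fano manifolds of Picard number one, we have
$$N^1(X)=\pi^*N^1(B)\oplus\RR A,\qquad N^1(X')=\pi'^*N^1(B)\oplus\RR A'.$$
We identify these two spaces by
\begin{equation}\label{iota}
\iota(\pi^*\lambda+tA):=\pi'^*\lambda-tA' .
\end{equation}

\begin{lem}\label{volume}
The map $\iota$ is induced by an isomorphism of graded rings $H^*(X,\ZZ)\simeq H^*(X',\ZZ)$.
In particular, for $n=\dim X$, we have $\iota(D)^n=\pm D^n$ with a sign independent of $D\in N^1(X)$.
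\end{lem}

\begin{proof}
Let $U\subset X\times_BX'$ be the open set of pairs of opposite parabolic subgroups.
The projections from $U$ to $X$ and $X'$ are locally trivial, and their fibers are big Bruhat cells.
Thus both are homotopy equivalences, and they commute with the maps to $B$.
For opposite parabolic subalgebras $\p,\p'$ of $\g=\Lie G$, the Killing form makes $\g/\p$ dual to $\g/\p'$.
Therefore the pullbacks of $T_{X/B}$ and $T_{X'/B}$ to $U$ are dual to each other, and $A=-A'$ in $H^2(U,\ZZ)$.
\end{proof}

Finally we recall two results on nef tangent bundles.
The second one is used only for Corollaries \ref{homog} and \ref{quadrics}.

\begin{thm}[{\cite[Main Theorem]{DPS}}]\label{DPS}
A smooth projective variety with nef tangent bundle has a finite \'etale cover whose Albanese map is a smooth fibration with Fano fibers.
\end{thm}

\begin{thm}[{\cite[Corollary 37.2]{Convex}}]\label{CP}
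A Fano manifold with nef tangent bundle is rational homogeneous.
\end{thm}

\section{Nef classes on $\PP(T_X)$ and the dual fibration}

We keep the notation of Section 2.
For a point $x$ of $F$ or $F'$, let $\p_x\subset\g$ be the corresponding parabolic subalgebra, and let $\n_x=\p_x^\perp$ be its nilradical.
The \emph{Springer fibers} of a nilpotent element $e\in\g$ are the closed sets
$$F_e:=\{x\in F : e\in\n_x\},\qquad F'_e:=\{x\in F' : e\in\n_x\},$$
with their reduced structures.
The centralizer $G_e$ acts on both.

\begin{lem}\label{chevalley}
Let $e\in\g$ be nilpotent, and let $T_e$ be a maximal torus of $G_e$.
There exists an automorphism $\theta$ of $G$ such that
\begin{enumerate}
\item $\theta(e)=e$,
\item $\theta(t)=t^{-1}$ for any $t\in T_e$, and
\item $\theta(P)$ is conjugate to $P^-$.
\end{enumerate}
Consequently, $\theta$ induces an isomorphism $F\to F'$ which maps $F_e$ onto $F'_e$.
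\end{lem}

\begin{proof}
The centralizer $M$ of $T_e$ in $G$ is connected and reductive, and $e\in\Lie M$.
Take an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\Lie M$, with $h=f=0$ if $e=0$.
Take a maximal torus $T$ of $M$ with $h\in\Lie T$.
Then $T$ is a maximal torus of $G$ and contains $T_e$.

Let $\theta_0$ be a Chevalley involution of $G$ which acts on $T$ by inversion.
It satisfies (2) and (3), and it preserves $M$.
The triples $(\theta_0(e),-h,\theta_0(f))$ and $(f,-h,e)$ in $\Lie M$ have the same neutral element.
Hence $\theta_0(e)$ is $M$-conjugate to $f$ by Mal'cev's theorem \cite[Section 3.4]{CM}, and so to $e$.
We obtain $\theta$ by composing $\theta_0$ with conjugation by a suitable element of $M$, which acts trivially on $T_e$.
\end{proof}

Let $\mathcal{T}:=T_\EE/\Aut(F)$ be the Atiyah bundle of $\EE$.
It is a vector bundle on $B$ with an exact sequence
$$0\longrightarrow\ad\EE\longrightarrow\mathcal{T}\longrightarrow T_B\longrightarrow0 .$$
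For $x\in X$ over $b\in B$, we have $T_{X,x}=\mathcal{T}_b/\p_x$, and likewise on $X'$.
The surjections $\pi^*\mathcal{T}\to T_X$ and $\pi'^*\mathcal{T}\to T_{X'}$ give morphisms
$$\PP(T_X)\xrightarrow{\ \mu\ }\PP(\mathcal{T})\xleftarrow{\ \mu'\ }\PP(T_{X'}).$$
If $\zeta$ is the class of $\OO_{\PP(\mathcal{T})}(1)$, then $\mu^*\zeta=\zeta_X$ and $\mu'^*\zeta=\zeta_{X'}$.

A point of $\PP(\mathcal{T})$ is a line $\mathbb{C}a\subset\mathcal{T}_b^*$.
Let $e$ be the restriction of $a$ to $(\ad\EE)_b\simeq\g$, viewed as an element of $\g$ through the Killing form.
If $e$ is nilpotent, the fibers of $\mu$ and $\mu'$ over this point are $F_e$ and $F'_e$.
Otherwise both fibers are empty.
By Lemma \ref{chevalley}, $\mu$ and $\mu'$ have the same image, which we denote by $\Sigma$.

\begin{lem}\label{common}
\begin{enumerate}
\item For $a\in\RR$ and $\lambda\in N^1(B)$, the class $a\zeta_X+\lambda$ is nef iff $a\zeta_{X'}+\lambda$ is nef. In particular, $T_X$ is nef iff $T_{X'}$ is nef.
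\item If $T_X$ is globally generated, then so is $T_{X'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both conditions mean that $a\zeta+\lambda$ is nef on $\Sigma$.

(2) Since $H^0(F,T_F)=\g$, the natural map $\mathcal{T}\to\pi_*T_X$ is an isomorphism.
Hence $H^0(B,\mathcal{T})$ generates $\OO_{\PP(\mathcal{T})}(1)$ along $\Sigma$, and so it generates $T_{X'}$.
\end{proof}

Next we study Springer fibers over a curve.
Let $\gamma\colon C\to\Sigma$ be a morphism from a smooth connected projective curve.
After replacing $C$ by an \'etale cover, the pullback of $\EE$ reduces to a principal $G$-bundle $\EE_C$.
Put $\mathcal{M}:=\gamma^*\OO(-1)$.
Restriction of covectors gives a map $\varphi\colon\mathcal{M}\to\ad\EE_C$ with nilpotent values.
There are finitely many nilpotent orbits, and each is stable under nonzero scalars.
Thus, over a dense open set $C_0\subset C$, the nonzero vectors of $\mathcal{M}$ are mapped into a single orbit $O=G\cdot e$.

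Let $W\subset C\times_BX$ be the closure of
$$\{(c,x): c\in C_0,\ \varphi(\mathcal{M}_c)\subset\n_x\},$$
with its reduced structure, and define $W'\subset C\times_BX'$ in the same way.
Since $G\to O$ has local analytic sections, $W$ and $W'$ are locally trivial over $C_0$, with fibers $F_e$ and $F'_e$.
All their components dominate $C$, so they are flat over $C$.
The incidence condition is closed, so we have morphisms $W\to\PP(T_X)$ and $W'\to\PP(T_{X'})$ over $\gamma$.
Put $d:=\dim F_e=\dim F'_e$.

\begin{lem}\label{height}
If $\zeta\cdot C\le0$, then
$$A^{d+1}\cdot W+A'^{\,d+1}\cdot W'\le0 .$$
\end{lem}

\begin{proof}
We use Hilbert points, in the spirit of Cornalba and Harris \cite{CH}.
There are three steps.

Step 1.
Fix a large integer $m$.
Put $V:=H^0(F,-mK_F)$ and $V':=H^0(F',-mK_{F'})$, and consider their quotients
$$Q:=H^0(F_e,-mK_F|_{F_e}),\qquad Q':=H^0(F'_e,-mK_{F'}|_{F'_e}).$$
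By Lemma \ref{chevalley}, $Q'$ is the $G_e$-module $Q$ twisted by $\theta$.
Thus they have the same dimension $r$, and $T_e$ acts on $\det Q$ and $\det Q'$ by inverse characters.
Therefore $T_e$ acts trivially on the $G_e$-stable line
$$\ell_e:=(\det Q\otimes\det Q')^*\ \subset\ S:=(\textstyle\bigwedge^rV\otimes\bigwedge^rV')^* .$$
A character of a connected linear algebraic group is determined by its restriction to a maximal torus.
Hence $G_e$ acts trivially on $\ell_e^{\otimes k}$ for some $k>0$.

Step 2.
A nonzero vector of $\ell_e^{\otimes k}$ now defines a $G$-equivariant morphism $\Phi\colon O\to S^{\otimes k}$.
For any $y\in O$, the vector $\Phi(y)$ spans $\ell_y^{\otimes k}$.
Springer fibers do not change under scaling, so there is an integer $c$ such that
$$\Phi(ty)=t^c\Phi(y)\qquad(t\in\mathbb{C}^*,\ y\in O).$$
Nilpotent orbits have even dimension, so $\overline{O}\setminus O$ is empty or has codimension at least two in $\overline O$.
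Thus $\Phi$ extends to the normalization of $\overline{O}$, which is finite over $\overline{O}$.
In particular, $\Phi$ is bounded on bounded subsets of $O$.
By letting $t\to0$, we obtain $c\ge0$.

Step 3.
Let $\mathcal{Q}_m$ and $\mathcal{Q}'_m$ be the direct images on $C$ of $\OO_W(mA)$ and $\OO_{W'}(mA')$.
Since $m$ is large, they are quotient bundles of $\EE_C\times^GV$ and $\EE_C\times^GV'$.
Hence
$$\mathcal{L}:=(\det\mathcal{Q}_m\otimes\det\mathcal{Q}'_m)^*$$
is a line subbundle of $\EE_C\times^GS$, and its fibers over $C_0$ are the lines of Step 1.
Thus $\Phi\circ\varphi$ defines a nonzero homomorphism $\mathcal{M}^{\otimes c}\to\mathcal{L}^{\otimes k}$ over $C_0$.
By Step 2, it is bounded near $C\setminus C_0$, so it extends to $C$.
Since $c\geq0$ and $\deg\mathcal{M}=-\zeta\cdot C\ge0$, we have $\deg\mathcal{L}\ge0$.
In other words,
$$\deg\mathcal{Q}_m+\deg\mathcal{Q}'_m\le0$$
for any large $m$.
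By the Riemann--Roch theorem,
$$\deg\mathcal{Q}_m=\frac{A^{d+1}\cdot W}{(d+1)!}\,m^{d+1}+O(m^d),$$
and the same formula holds for $W'$.
The lemma follows by letting $m\to\infty$.
\end{proof}

\begin{prop}\label{key}
Let $\lambda,\lambda'\in N^1(B)$, $t>0$, and $a,a'\ge0$.
Put $D:=\pi^*\lambda+tA$ and $D':=\pi'^*\lambda'+tA'$.
Assume that the four classes
$$D,\qquad D',\qquad a\zeta_X+D,\qquad a'\zeta_{X'}+D'$$
are nef.
Then $\lambda$, $\lambda'$, and $(a+a')\zeta_X+\lambda+\lambda'$ are nef.
\end{prop}

\begin{proof}
Let $C\to B$ be a morphism from a smooth projective curve, and put $X_C:=C\times_BX$ and $f:=\dim F$.
The direct images of $\OO_{X_C}(mA)$ have degree zero, because $G$ has no nontrivial characters.
Hence $A^{f+1}\cdot X_C=0$, and
$$0\le D^{f+1}\cdot X_C=(f+1)\,t^f\,(-K_F)^f\,(\lambda\cdot C).$$
Thus $\lambda$ is nef, and so is $\lambda'$ for the same reason.

It remains to show that $(a+a')\zeta+\lambda+\lambda'$ has nonnegative degree on any curve $\gamma\colon C\to\Sigma$.
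This is clear if $\zeta\cdot C\ge0$.
Otherwise, take $W$ and $W'$ as above.
By Lemma \ref{chevalley},
$$\delta:=(-K_F)^d\cdot F_e=(-K_{F'})^d\cdot F'_e>0 .$$
The nef class $a\zeta_X+D$ pulls back on $W$ to the sum of $tA$ and a class coming from $C$.
By taking its top self-intersection, and by doing the same on $W'$, we obtain
\begin{align*}
0&\le t^{d+1}A^{d+1}\cdot W+(d+1)\,t^d\delta\,(a\zeta+\lambda)\cdot C,\\
0&\le t^{d+1}A'^{\,d+1}\cdot W'+(d+1)\,t^d\delta\,(a'\zeta+\lambda')\cdot C .
\end{align*}
We add these inequalities and apply Lemma \ref{height}.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{homog}}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $X$ satisfies (D) and that $T_X$ is not nef.
We derive a contradiction in three steps.

Step 1.
Let $v$ be the polynomial $D\mapsto D^n$ on $N^1(X)$, and let $\mathcal{H}$ be the set of linear hyperplanes on which $v$ vanishes identically.
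Then $\mathcal{H}$ has at most $n$ elements.
The connected components of the complement of their union will be called chambers.

Let $Y$ be one of the manifolds in (D).
We identify $N^1(Y)$ with $N^1(X)$ by composing the maps \eqref{iota}.
By Lemma \ref{volume}, $v$ does not vanish anywhere on the ample cone of $Y$.
Since $Y$ is Fano, $\Nef(Y)$ is polyhedral, and each facet spans the hyperplane $\pi^*N^1(B)$ for an elementary contraction $\pi\colon Y\to B$.
This hyperplane belongs to $\mathcal{H}$, because $\dim B<n$.
Therefore the ample cone of $Y$ is a chamber.

Let $Y'$ be the dual of $Y$ along $\pi$.
If $\lambda$ is ample on $B$ and $t>0$ is small, then $\pi^*\lambda-tA$ corresponds to the ample class $\pi'^*\lambda+tA'$ on $Y'$.
Thus passing to the dual takes us across the facet $\pi^*\Nef(B)$.

Fix an ample class $H$ on $X$.
For a general $\eta\in N^1(X)$, the line
$$D_s:=\eta+sH\qquad(s\in\RR)$$
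meets the members of $\mathcal{H}$ at distinct values $s_1>\dots>s_N$, where $N\le n$.
These values divide $\RR$ into closed intervals $I_0,\dots,I_N$, with $I_0=[s_1,\infty)$.
The class $D_s$ is ample on $X$ for $s\gg0$.
By passing to the dual at each $s_j$, we obtain manifolds $X=X_0,X_1,\dots,X_N$ such that $D_s$ is nef on $X_j$ for any $s\in I_j$.

Step 2.
By Lemma \ref{common}, none of the classes $\zeta_{X_j}$ is nef.
Hence
$$h_j(D):=\max\{a\ge0 : a\zeta_{X_j}+D\text{ is nef}\}$$
is finite for any $D\in\Nef(X_j)$.
The function $h_j$ is nonnegative, concave, and homogeneous of degree one.
It is upper semicontinuous, since nef cones are closed.
It follows that $s\mapsto h_j(D_s)$ is concave and continuous on $I_j$.

The class $D_{s_j}$ is a pullback from the common base of $X_{j-1}$ and $X_j$.
By Lemma \ref{common}, we have $h_{j-1}(D_{s_j})=h_j(D_{s_j})$.
Therefore
$$h(s):=h_j(D_s)\qquad(s\in I_j)$$
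defines a continuous function $h\colon\RR\to[0,\infty)$.

Step 3.
We show that $h$ is concave on $\RR$.
Fix $j$, and let $\pi\colon X_{j-1}\to B$ and $\pi'\colon X_j\to B$ be the two dual fibrations.
On $X_{j-1}$, write
$$D_{s_j}=\pi^*\lambda_0,\qquad H=\pi^*\nu+\tau A .$$
We have $\tau>0$, since $D_{s_j+u}$ is ample on $X_{j-1}$ for small $u>0$.
By \eqref{iota},
\begin{align*}
D_{s_j+u}&=\pi^*(\lambda_0+u\nu)+u\tau A&&\text{on }X_{j-1},\\
D_{s_j-u}&=\pi'^*(\lambda_0-u\nu)+u\tau A'&&\text{on }X_j .
\end{align*}
We apply Proposition \ref{key} with $a=h(s_j+u)$ and $a'=h(s_j-u)$.
It shows that $(a+a')\zeta_{X_{j-1}}+2\lambda_0$ is nef.
Hence
$$2h(s_j)\ge h(s_j+u)+h(s_j-u)$$
for any small $u>0$.
Thus the left derivative of $h$ at $s_j$ is at least the right derivative, and $h$ is concave on $\RR$.

A nonnegative concave function on $\RR$ is constant.
On the other hand, $h_0(H)>0$, because $\zeta_X$ is relatively ample over $X$.
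For $s\ge s_1$, we have
$$h(s)\ge h_0(D_{s_1})+(s-s_1)h_0(H),$$
which tends to infinity with $s$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{homog}]
(1) If $X$ satisfies (D), then it is rational homogeneous by Theorems \ref{main} and \ref{CP}.
Conversely, let $X$ be rational homogeneous.
Its elementary contractions are flag fibrations.
Any dual $X'$ is simply connected, and $T_{X'}$ is globally generated by Lemma \ref{common}.
Hence $X'$ is rational homogeneous by the Borel--Remmert theorem \cite{BR}.
We obtain (D) by induction.

(2) All elementary contractions are self-dual, so every iterated dual is isomorphic to $X$.
Thus (D) holds.

(3) No quadric of Picard number one occurs in \eqref{list}.
\end{proof}

\begin{rem}
The projectivized Ottaviani bundle has two smooth $\PP^2$-fibrations and a tangent bundle which is not nef \cite{Kan}.
By Theorem \ref{main}, one of its iterated duals either is not Fano or has an elementary contraction which is not a flag fibration.
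\end{rem}

\section{On the case of arbitrary projective manifolds}

If $X$ is not assumed to be Fano, the given fibrations need not account for all facets of its nef cone.
For self-dual fibrations, we replace the chambers by a finite reflection group.

\begin{proof}[Proof of Theorem \ref{selfdual}]
Step 1.
Put $A_i:=-K_{X/B_i}$.
Since $\pi_i$ is self-dual, the map \eqref{iota} becomes a reflection $\sigma_i$ of $N^1(X)$.
It fixes $\pi_i^*N^1(B_i)$ and sends $A_i$ to $-A_i$.
Let $\Gamma$ be the group generated by $\sigma_1,\dots,\sigma_k$.
By Lemma \ref{volume}, $\Gamma$ preserves the lattice of integral classes, and it preserves the polynomial $v(D)=D^{\dim X}$ up to sign.

Let $\beta_i$ be a primitive integral linear form with kernel $\pi_i^*N^1(B_i)$.
It is proportional to the class of any curve contracted by $\pi_i$, so the $\beta_i$ span $N_1(X)$.
Each $\beta_i$ divides $v$.
Hence its $\Gamma$-orbit consists of primitive integral linear factors of $v$, and it is finite.
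Therefore $\Gamma$ is finite.
We fix a $\Gamma$-invariant Euclidean norm on $N^1(X)$.
Then $A_i$ is orthogonal to $\pi_i^*N^1(B_i)$.

Step 2.
The set
$$\mathcal{N}:=\{D\in\Nef(X):\zeta_X+D\text{ is nef}\}$$
is closed and nonempty.
Take $D\in\mathcal{N}$ of minimal norm, and write $D=\pi_i^*\lambda+tA_i$.
We have $t\ge0$, since $D$ is nef.
If $t>0$, we apply Proposition \ref{key} with $X'=X$, $D'=D$, and $a=a'=1$.
It gives $\pi_i^*\lambda\in\mathcal{N}$, and this class has smaller norm than $D$.
Therefore $t=0$, that is, $\beta_i(D)=0$.
Since this holds for any $i$, we have $D=0$.
Hence $T_X$ is nef.

Step 3.
Let $q\colon\widetilde X\to X$ be an \'etale cover as in Theorem \ref{DPS}, with Albanese map $\alpha$.
Suppose that the Albanese variety has positive dimension, and let $\Theta$ be an effective ample divisor on it.
Then $q_*\alpha^*\Theta$ is a nonzero effective divisor on $X$.
The preimage of a rational curve under $q$ consists of rational curves, and these are contracted by $\alpha$.
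Hence this divisor has degree zero on every rational curve.
This is impossible, because the lines in the fibers of the $\pi_i$ span $N_1(X)$.
Thus $\widetilde X$ is Fano, and so is $X$.
\end{proof}

We give an application of Theorem \ref{selfdual}.

\begin{cor}\label{quadrics}
Let $X$ be a smooth projective variety of Picard number two with two different smooth quadric fibrations over positive-dimensional bases.
Then $X$ is a product of two quadrics, or $X$ is one of the following.
$$
\begin{array}{c|c||c|c}
X&\text{fiber dimensions}&X&\text{fiber dimensions}\\ \hline
A_2/P_{1,2}&1,\ 1&C_4/P_{2,4}&3,\ 4\\
A_5/P_{2,4}&4,\ 4&E_6/P_{1,6}&8,\ 8\\
B_m/P_{1,2}\ (m\ge2)&1,\ 2m-3&F_4/P_{3,4}&1,\ 6\\
D_m/P_{1,2}\ (m\ge4)&1,\ 2m-4&G_2/P_{1,2}&1,\ 1
\end{array}
$$
\end{cor}

\begin{proof}
The two fibrations contract the two extremal rays, so $X$ is Fano and the bases are simply connected.
A fibration with fiber $\PP^1\times\PP^1$ over such a base has relative Picard number two.
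Hence the fibers have Picard number one, and both fibrations are self-dual flag fibrations.
By Theorems \ref{selfdual} and \ref{CP}, $X$ is given by a Dynkin diagram with two marked nodes.
If the nodes lie in different components, then $X$ is a product of two quadrics.

Otherwise, each fiber is obtained by deleting one marked node and taking the component of the other.
Among proper subdiagrams, quadrics are given by
$$(A_1,1),\quad (B_l,1)\ (l\ge2),\quad (D_l,1)\ (l\ge3),\quad (B_3,3),$$
up to isomorphism of marked diagrams.
Here $(B_2,1)=(C_2,2)$ and $(D_3,1)=(A_3,2)$.

In the classical types, the condition on the first marked node forces the pair $\{1,2\}$ or $\{2,4\}$, up to a diagram symmetry.
The condition on the second node then leaves the five classical entries of the table.
In the exceptional types, we write $j\to i$ if the node $i$ gives a quadric after deleting $j$.
The possibilities are as follows.
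\begin{align*}
G_2&:\ 1\to2,\ 2\to1;\\
F_4&:\ 2\to1,\ 3\to4,\ 4\to1,\ 4\to3;\\
E_6&:\ 1\to6,\ 3\to1,\ 4\to2,\ 5\to6,\ 6\to1;\\
E_7&:\ 1\to7,\ 3\to1,\ 4\to2,\ 4\to6,\ 6\to1,\ 6\to7;\\
E_8&:\ 1\to8,\ 3\to1,\ 4\to2,\ 5\to7,\ 6\to1,\ 7\to8 .
\end{align*}
The pairs with arrows in both directions are the remaining three entries.
\end{proof}

Our method does not classify the Fano manifolds whose elementary contractions are flag fibrations but which fail (D).
By Corollary \ref{homog}, each of them has a fiber in the list \eqref{list}.
It is natural to ask whether all of them have the projectivized Ottaviani bundle as a factor.

\end{document}
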